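\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every transitive digraph is realized by a clean and asymptotically stable heteroclinic network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact heteroclinic network can be asymptotically stable only if it contains the unstable manifolds of all its nodes. Known ways of achieving this for a prescribed directed graph add nodes or edges, and apply only to special graphs. We show that nothing needs to be added. Every transitive digraph is exactly the graph of a clean, asymptotically stable heteroclinic network of a polynomial vector field with finite symmetry group, where symmetric copies of a node are identified as usual. These properties persist under all small equivariant perturbations. Every edge is carried by a set of connections of full dimension, and deleting a null set of connections leaves an almost complete and equable network with the same nodes and the same graph.
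\end{abstract}

\section{Introduction}

Heteroclinic networks model systems that dwell near one state for a long time and then switch quickly to another. They occur robustly when symmetry or some other constraint provides invariant subspaces \cite{Kru97}. Their use in models of neural and computational processes has led to an inverse problem: given a directed graph of permitted transitions, find a differential equation with an attracting heteroclinic network that has this graph.

If attraction is not required, the problem is well understood. Ashwin and Postlethwaite \cite{AP13,AP16} and Field \cite{Fie15} realize every transitive digraph without 1-cycles as a robust network, and Castro and Lohse \cite{CL23} realize a family of arbitrarily large graphs in a fixed dimension. Attraction is much harder to arrange. A compact, asymptotically stable network must be \emph{clean}, that is, equal to the union of the unstable manifolds of its nodes \cite{Fie17,PCL20}. Suppose that a node has an unstable manifold of dimension at least two, and that open parts of it lead to different successors. The trajectories between these parts must go somewhere, and they usually go to an equilibrium that was not prescribed.

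The response so far has been to weaken the requirement or to change the graph. Ashwin, Castro and Lohse \cite{ACL20} start from the observation that clean realizations are typically unavailable, and introduce \emph{almost complete} networks, which may omit a null set of each unstable manifold. For graphs without 1-cycles, 2-cycles or $\Delta$-cliques (non-transitive triangles), they construct an almost complete and equable realization inside a closed network with additional nodes. They conjecture that 2-cycles and $\Delta$-cliques can be allowed, and suggest that the larger network can be made clean. Garrido-da-Silva and Soares \cite{GS26} obtain almost complete realizations in coupled cell systems. Castro and Lohse \cite{CL25} add edges in place of nodes. They find minimal completions, by the simplex method, of graphs consisting of two cycles, and show that this method cannot complete every graph. Podvigina, Castro and Labouriau \cite{PCL20} give stability conditions for clean networks with nodes on the coordinate axes and unstable manifolds of dimension at most two. In their class, two successors of a node must be adjacent.

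We prove that the obstruction disappears for a suitable symmetry group: \emph{every} transitive digraph is realized by a robust, clean and asymptotically stable network with no additional nodes or edges (Theorem~\ref{thm:main}). With the group and the phase space left free, this proves the conjecture of \cite{ACL20} and its clean version, with an empty set of additional nodes.

The idea is as follows. The trajectories that separate the successors of a node $\xi$ are sent to a symmetric copy of one of these successors. In the relevant invariant subspace this copy has a single unstable direction. Nearby trajectories leave it on one side or the other and are guided \emph{along the network itself} back to $\xi$. On the way, the choice of side is recorded as a small rotation. They therefore leave $\xi$ for the second time well away from the separating set, and reach the correct successor.

Several ingredients are borrowed. Placing the nodes in one fixed-point space goes back to \cite{AP13,Fie15}, and vector fields are built along prescribed arcs in \cite{Fie15,GS26}. Separating saddles appear in \cite{KPR12,ACL20}. Our stability argument combines an average Lyapunov function \cite{HS98} with Conley's criterion for an attractor \cite{Con78}.

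Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:ex} gives an example and a version without symmetry. Section~\ref{sec:markov} concerns random switching, and Section~\ref{sec:disc} lists what remains open.

\section{Heteroclinic networks and directed graphs}\label{sec:def}

We use the terminology of \cite{ACL20}. Let $\dot z=f(z)$ be a smooth system on $\R^d$ with flow $\varphi_\tau$, and let $N$ be a finite set of hyperbolic equilibria. A \emph{connection} from $\xi$ to $\eta\ne\xi$ is a trajectory in $C_{\xi\eta}=W^u(\xi)\cap W^s(\eta)$. A \emph{heteroclinic network} with nodes $N$ is a union $\Sigma$ of $N$ and some connections that is indecomposable: any two of its points are joined by $\eps$-chains in $\Sigma$, for every $\eps>0$. Its graph $G(\Sigma)$ has an edge $[\xi\to\eta]$ whenever $C_{\xi\eta}\cap\Sigma\neq\emptyset$. This graph is \emph{transitive}, meaning that each vertex can be reached from each other vertex.

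Now let $f$ be equivariant under a finite group $\Gamma$, and let $\Sigma$ be $\Gamma$-invariant. It is customary to identify nodes in the same group orbit \cite{ACL20,PCL20}. The simplex method already does so, when it counts $\pm\xi$ as one node. We write $G_\Gamma(\Sigma)$ for the resulting graph. It has one vertex for each orbit of nodes, and an edge whenever $\Sigma$ contains a connection from a member of one orbit to a member of the other. A connection between two members of the same orbit gives a 1-cycle.

\subsection{Properties of nodes}

\begin{definition}[\cite{ACL20,Fie17}]
A node $\xi$ of $\Sigma$ is
\begin{itemize}
\item \emph{complete} if $W^u(\xi)\subset\Sigma$;
\item \emph{almost complete} if $W^u(\xi)\setminus\Sigma$ has measure zero in $W^u(\xi)$;
\item \emph{equable} if the non-empty sets $C_{\xi\eta}\cap\Sigma$ are countable unions of manifolds, all of one dimension;
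\item \emph{exclusive} if the closure of $C_{\xi\eta}\cap\Sigma$ never contains a node other than $\xi$ and $\eta$.
\end{itemize}
A network has one of these properties if all its nodes do. It is \emph{clean} if it is compact and complete.
\end{definition}

These properties cannot all be combined, as the connectedness argument of \cite[Lemma 2.7]{ACL20} shows.

\begin{proposition}\label{prop:no}
A complete node with connections to at least three nodes is neither equable nor exclusive.
\end{proposition}

\begin{proof}
Here $\dim W^u(\xi)\ge2$, so $W^u(\xi)\setminus\{\xi\}$ is connected. It is partitioned by the sets $C_{\xi\eta}$. If $\xi$ is equable, their common dimension must be $\dim W^u(\xi)$, so they are all open. If $\xi$ is exclusive, they are all relatively closed, because a limit point of $C_{\xi\eta}$ in $C_{\xi\eta'}$ puts $\eta'$ in the closure of $C_{\xi\eta}$. Both alternatives contradict connectedness.
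\end{proof}

In general, then, the most one can ask for is a clean network that becomes equable after a null set is removed.

\section{Realization as clean and asymptotically stable networks}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a transitive digraph on $n\geq2$ vertices. There are a finite group $\Gamma$ acting orthogonally on $\R^d$, with $d=O(n^3)$, and a $C^2$-open set of $\Gamma$-equivariant vector fields, containing polynomial ones, each of which has a $\Gamma$-invariant heteroclinic network $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] $G_\Gamma(\Sigma)=G$.
\item[(ii)] $\Sigma$ is clean and asymptotically stable.
\item[(iii)] The unstable manifolds of the nodes have dimension five. Removing a four-dimensional set of connections from each of them leaves an almost complete and equable network $\Sigma^*$, with the same nodes and with $G_\Gamma(\Sigma^*)=G$.
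\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. All $C^2$-norms are taken on a ball about the origin that is large enough to contain the trajectories considered.

\paragraph{Step 1 -- the symmetry group:}
Put $M=n+1$ and choose a prime $k$ with $2M^2<k<4M^2$. Let $D$ be the dihedral group of order $2\cdot3^n$. For $0\le m<n$, let $A_m=\R^2$ be the representation of $D$ in which a fixed generator of the rotation subgroup rotates by $2\pi/3^{m+1}$. Let $\Gamma_0=(D\times D)^k$, with factors \emph{labelled} by $\rho\in\Z_k$. The factor with label $\rho$ has the following representations, on which the other factors act trivially:
\begin{itemize}
\item two \emph{sign modes} $s^\rho_b$, $b\in\Z_2$, which are lines on which $(\gamma_0,\gamma_1)$ acts by $\det\gamma_b$;
\item $n$ \emph{dial modes} $t^\rho_m=A_m\otimes A_m$, each of dimension four.
\end{itemize}
The modes are non-trivial, absolutely irreducible and pairwise non-isomorphic. Write $Y_\mu$ for the space of the mode $\mu$, and $Y=\bigoplus_\mu Y_\mu$. The phase space consists of the points
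\[
z=(x,c,y)\in X\oplus(\R^3\oplus X)\oplus Y,\qquad X=\mathbb C^2,
\]
so $d=11+k(4n+2)$. The group $\Gamma_0$ acts trivially on $x$ and $c$. A generator of $\Z_k$ shifts the labels by one and multiplies both copies of $X$ by $e^{2\pi\mathrm i/k}$. We take $\Gamma=\Gamma_0\rtimes\Z_k$.

If $J$ is the rotation of the plane by $\pi/2$, then $J_0=J\otimes1$ and $J_1=1\otimes J$ are commuting orthogonal maps of each dial, with square $-1$. They satisfy $\gamma J_b=(\det\gamma_b)J_b\gamma$.

Order the modes of each label by $s^\rho_0,s^\rho_1<t^\rho_0<\dots<t^\rho_{n-1}$, with no other relations. Let $y_{\geq\mu}$ and $y_{>\mu}$ be the corresponding groups of components of $y$. Each subspace $\{y_{\ge\mu}=0\}$ is a fixed-point space. In the factor with label $\rho$, it is the fixed-point space of
\begin{itemize}
\item the $b$-th copy of $D$, if $\mu=s_b^\rho$;
\item the rotation subgroup of one copy of $D$, if $\mu=t_0^\rho$;
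\item the subgroup $\ker A_{m-1}$ of one copy of $D$, if $\mu=t_m^\rho$ with $m\ge1$.
\end{itemize}
Hence, for any downward closed set $I$ of modes, the subspace
\[
P(I)=\{z: y_\mu=0\text{ for all }\mu\notin I\}
\]
is invariant under every equivariant flow.

\begin{lemma}\label{lem:g}
Let $g$ be an equivariant vector field with $\|g\|_{C^2}\le\eps$. Then $|g_Y|\le\eps|y|$ and $|g_{\ge\mu}|\le\eps|y_{\ge\mu}|$. Moreover,
\begin{equation}\label{eq:g}
g_\mu(z)=\kappa_\mu(x,c)\,y_\mu+O\bigl(\eps|y||y_\mu|+\eps|y_{>\mu}|^2\bigr),
\end{equation}
where $\kappa_\mu$ is a real scalar with $|\kappa_\mu|\le\eps$.
\end{lemma}

\begin{proof}
The first two bounds hold because $g$ is tangent to $\{y=0\}$ and to $\{y_{\ge\mu}=0\}$. Put $z'=z-y_{>\mu}$. The subgroup defining $\{y_{>\mu}=0\}$ fixes $z'$ and $Y_\mu$, and has no non-zero fixed vector in the modes above $\mu$. So $Dg_\mu(z')$ vanishes on those modes, and $g_\mu(z)=g_\mu(z')+O(\eps|y_{>\mu}|^2)$. Since $g_\mu(z'-y_\mu)=0$, we have
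\[
g_\mu(z')=Dg_\mu(x,c,0)y_\mu+O(\eps|y||y_\mu|).
\]
By Schur's lemma, $Dg_\mu(x,c,0)$ acts on $Y_\mu$ as a real scalar.
\end{proof}

\paragraph{Step 2 -- the nodes:}
Fix a vertex $o$, and let $h(w)$ be the distance from $o$ to $w$ in $G$. For each $w$, choose an out-neighbour $p(w)$ whose distance to $o$ is as small as possible, and let $a(w)\in\{1,\dots,n\}$ be one plus that distance. If $p(w)=o$ then $a(w)=1$. Otherwise $a(p(w))=a(w)-1$.

The nodes are indexed by $N=V\times\Z_k$, with $\Z_k$ acting on the second entry. The node $\xi=(w,i)$ will have the two \emph{unstable modes}
\[
s(\xi)=s^{\,i+a(w)}_{a(w)},\qquad t(\xi)=t^{\,\sigma}_{h(w)},\qquad\text{where }\sigma=i-Mh(w).
\]
Lower indices of $s$ and $J$ are read modulo two. Put
\[
Y_\xi=Y_{s(\xi)}\oplus Y_{t(\xi)},\qquad I_\xi=\{s(\xi)\}\cup\{\mu\le t(\xi)\},\qquad P_\xi=P(I_\xi),
\]
and let $y_\xi$ be the component of $y$ in $Y_\xi$. We draw \emph{links} of three kinds from $\xi$:
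\begin{itemize}
\item an \emph{edge link} to $\xi_e=(w',i+M)$, for each edge $e=[w\to w']$;
\item a \emph{default link} to $\xi_*=(p(w),i+1)$;
\item a \emph{return link} to $\xi_\flat=(p(w),\sigma-a)$, where $a=a(p(w))$.
\end{itemize}
Every link lies over an edge of $G$. The edge links alone form a transitive digraph on $N$, because a cycle of $G$ of length $L\le n$ shifts $i$ by $ML\not\equiv0\pmod k$.

Fix a shortest path from $o$ to $w$, with edges $e_0,\dots,e_{h(w)-1}$. Starting at $\zeta_0=\xi_\flat$, follow $a$ default links, which leads to $\zeta_a=(o,\sigma)$. Then follow the edge links over $e_0,\dots,e_{h(w)-1}$. This gives the \emph{return path}
\[
\zeta_0,\zeta_1,\dots,\zeta_\ell=\xi,\qquad\ell=a+h(w).
\]

\begin{lemma}\label{lem:labels}
The nodes $\xi_e$ and $\xi_*$ have no unstable mode in $I_\xi$. For $j<\ell$, the node $\zeta_j$ has exactly one unstable mode $\mu_j$ in $I_\xi$. It is $\mu_j=s^\sigma_{a-j}$ for $j<a$, and $\mu_j=t^\sigma_{j-a}$ for $j\ge a$.
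\end{lemma}

\begin{proof}
Take $i=0$. All labels that occur lie between $-2M(n-1)-n$ and $M+n$. This range is shorter than $k$, so we may compare labels as integers. Note that $\sigma\le0<a(w)\le n$.

The sign mode of $\xi_e$ has label greater than $n$, so it is not in $I_\xi$. The sign mode of $\xi_*$ has label $1+a(p(w))>\sigma$. It differs from $s(\xi)$ in its parity if $p(w)\ne o$, and in its label if $p(w)=o$. The dial of $\xi_e$ has label $\sigma$ only if $h(w')=h(w)+1$, and then it lies above $t(\xi)$. The label of the dial of $\xi_*$ is $1$ modulo $M$, so it is not $\sigma$.

For $j<a$, the node $\zeta_j$ has sign mode $s^\sigma_{a-j}$, and its dial has label at most $\sigma-a+j<\sigma$. For $a\le j<\ell$, it has dial $t^\sigma_{j-a}$, and the label of its sign mode lies strictly between $\sigma$ and $0$.
\end{proof}

\paragraph{Step 3 -- a first vector field:}
All choices in this step are made equivariantly.

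\emph{Exit directions.} For each edge $e$ leaving $w$, choose a unit vector $r_e\in A_{h(w)}\otimes A_{h(w)}$ whose isotropy group in $D\times D$ is the kernel of this representation. Use different orbits for different edges. Since $D$ never acts as $-1$, this kernel is $\ker A_{h(w)}\times\ker A_{h(w)}$, and so it fixes all lower modes. Choose $\alpha\in(0,\pi/8)$ such that, for each $w$, distinct vectors in these orbits make an angle greater than $6\alpha$. Put $\beta=\alpha/(4n)$.

For $\xi=(w,i)$, regard these vectors as points of $Y_{t(\xi)}$, and hence of the unit sphere $S_\xi\subset Y_\xi$. The open balls in $S_\xi$ of angular radius $\alpha$ about them are the \emph{caps}. Let $Z_\xi$ be the union of the boundaries of the caps, and let $|\theta|_Z$ be the angular distance from $\theta\in S_\xi$ to $Z_\xi$. The \emph{target} $\eta(\theta)$ of $\theta\notin Z_\xi$ is $\xi_e$ if $\theta$ lies in a cap belonging to $e$, and is $\xi_*$ otherwise. In particular, the two unit vectors in $Y_{s(\xi)}$ have target $\xi_*$.

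For the links $l$ from $\xi$, choose smooth invariant functions $\psi_l:S_\xi\to[0,1]$ with disjoint supports, as follows. For the return link, $\psi_l=1$ where $|\theta|_Z\le\beta/4$. For any other link, $\psi_l=1$ where $|\theta|_Z\ge\beta/2$ and $\eta(\theta)$ is the head of $l$.

\emph{Arcs.} Choose points $x_\xi\in X$ at mutual distances greater than $20$. Represent each link by a smooth embedded arc in $X$ that is radial within distance $8$ of its ends, and otherwise has distance greater than $8$ from all $x_\xi$. The group $\Z_k$ acts freely on the four-dimensional manifold $X\setminus\{0\}$, so by general position the arcs can be taken disjoint except at their ends. Let $n_l$ be the initial unit tangent of the arc of $l$. Choose a bounded vector field $v$ on $X$ that
\begin{itemize}
\item equals $x_\xi-x$ for $|x-x_\xi|\le4$;
\item is tangent to the arcs;
\item points forwards along each arc, from distance $6$ of its initial point onwards.
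\end{itemize}

\emph{The equations.} Put $\nu=n+5$. Let $\Lambda_\xi$ act on $Y$ as $1$ on $Y_\xi$, as $-\nu$ on the other dials, and as $-\nu-1$ on the other sign modes. Take smooth functions $\chi_1,\chi_2,\chi_3$ with values in $[0,1]$, where $\chi_1$ falls from $1$ to $0$ on $[6,7]$, $\chi_2$ rises from $0$ to $1$ on $[4,5]$, and $\chi_3$ falls from $1$ to $0$ on $[7,8]$. With $K>\sup|v|$, define $f_1$ by
\begin{equation}\label{eq:f1}
\begin{aligned}
\dot x&=v(x)+K\sum_\xi\ \sum_{l\text{ from }\xi}\chi_1(|x-x_\xi|)\,\chi_2(|y_\xi|)\,\psi_l(y_\xi/|y_\xi|)\,n_l,\\
\dot c&=-c,\\
\dot y&=\sum_\xi\chi_3(|x-x_\xi|)\Lambda_\xi y+\sum\omega(x)u(y).
\end{aligned}
\end{equation}
The last sum is specified below. We identify the node $\xi$ with the equilibrium $(x_\xi,0,0)$, and $\theta\in S_\xi$ with the point $(x_\xi,0,\theta)$. The field is linear near the \emph{box}
\[
Q_\xi=\{|y_\xi|\le1,\ |z-\xi-y_\xi|\le1\}.
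\]

Suppose that $\psi_l(\theta)=1$. Along the trajectory of $\theta$, the vector $y=y_\xi$ grows without changing direction, and $x$ is pushed onto the arc of $l$ and travels to its end. On reaching the middle part of the arc we have $y=R\theta$, where $R\geq4$ depends only on $l$. On this middle part $x$ moves independently of $y$. So, by adding a term $\omega(x)u(y)$, with $\omega\geq0$ a bump function supported near a point of the arc, we can apply to $y$ the flow of any equivariant field $u$ for any prescribed time. The last sum in \eqref{eq:f1} consists of the following operations.

\emph{On the default arc from $\xi$.} Write $s(\xi)=s^\rho_b$. For time $\beta$, apply
\[
\dot y_\mu=\chi_4(y_{s(\xi)})\,J_by_\mu\qquad\text{for all dials $\mu$ with label $\rho$},
\]
where $\chi_4$ is odd and equals $1$ on $[1,\infty)$. This field is equivariant. It rotates these dials by $\exp(\pm\beta J_b)$, according to the sign of $y_{s(\xi)}$.

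\emph{On the return arc from $\xi$.} We describe the operations near the cap centred at $r_e$, using the notation of the return path. Put $\delta(\theta)=\langle\theta,r_e\rangle-\cos\alpha$. First apply $\dot y_{\mu_0}=\delta(y_\xi/|y_\xi|)$ for time one. Then apply $\dot y_\mu=y^*_\mu-y_\mu$ for all $\mu\ne\mu_0$, where
\begin{equation}\label{eq:ystar}
\begin{gathered}
y^*_{s^\sigma_{a+1}}=1,\qquad y^*_{t^\sigma_m}=r_{e_m}\quad(m<h(w)),\\
y^*_{t(\xi)}=\exp\bigl(-\lfloor a/2\rfloor\beta J_{a+1}-\alpha J_a\bigr)r_e,
\end{gathered}
\end{equation}
and $y_\mu^*=0$ otherwise. Apply this second field for so long that, when $|\theta|_Z\le\beta/4$, each $y_\mu$ listed in \eqref{eq:ystar} ends within angle $\beta/8$ of $y_\mu^*$.

Both fields commute with the isotropy group of $r_e$. The trajectories concerned stay in a compact subset of the cone where $y_{t(\xi)}$ makes an angle less than $3\alpha$ with $r_e$. The cones belonging to different caps are disjoint. We can therefore cut off the fields inside these cones and extend them equivariantly. No operation is applied on the arcs of edge links.

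The \emph{reference trajectories} are the forward $f_1$-trajectories of the points $\theta\in S_\xi$ with $\theta\in Z_\xi$ or $|\theta|_Z\ge3\beta/4$. By Lemma~\ref{lem:labels}, they converge to $\xi_\flat$ in the first case and to $\eta(\theta)$ in the second. They meet no other box on the way.

\paragraph{Step 4 -- the return to $\xi$:}
In this step, $f_0$ is any smooth equivariant field that agrees with $f_1$ on the boxes and near the reference trajectories, and $f$ is equivariant with $\|f-f_0\|_{C^2}\le\eps$. For small $\eps$, the flow of $f$ has the following properties.
\begin{enumerate}
\item[(B1)] The box $Q_\xi$ contains a unique equilibrium, still called $\xi$. It is hyperbolic, lies in $\{y=0\}$, and has unstable eigenspace $Y_\xi$, so $W^u(\xi)\subset P_\xi$. A trajectory that stays in $Q_\xi$ for all positive (negative) times tends to $\xi$ in that direction. Trajectories leave $Q_\xi$ only through $|y_\xi|=1$, and then stay outside all boxes for a time that is bounded below.
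\item[(B2)] If a trajectory starts in $Q_\xi$ with $|y_\xi|\le\kappa$ and leaves, it does so after a time at least $-\log(\kappa+\eps)$, at a point within $\kappa+2\eps$ of $S_\xi$.
\item[(B3)] The integral of $|y|$ over one passage through a box is bounded by a constant.
\item[(B4)] In $Q_\xi$, the logarithmic derivative of $|y_{\ge\mu}|$ is at most $\lambda+\eps$, where $\lambda$ is the largest eigenvalue of $\Lambda_\xi$ on the non-zero components of $y_{\geq\mu}$. Elsewhere it is bounded by a constant.
\end{enumerate}
Indeed, (B1) and (B2) are standard for a perturbed linear saddle, with Schur's lemma identifying the eigenspace. Lemma~\ref{lem:g} gives (B4). It also shows that in $Q_\xi$ the bounded function $|y_\xi|-|y-y_\xi|$ increases at rate at least $|y|/2$, which gives (B3).

\begin{lemma}\label{lem:return}
There is a neighbourhood $W$ of $Z_\xi$ such that, for small $\eps$, every trajectory of $f$ starting in $W\cap P_\xi$ enters $Q_{\xi_\flat}$ and then does one of two things.
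\begin{enumerate}
\item[(a)] It stays in $Q_{\xi_\flat}$ forever.
\item[(b)] It passes through $Q_{\zeta_0},\dots,Q_{\zeta_\ell}$, leaves each of them in a direction with $|\theta|_Z\ge3\beta/4$, and converges to some $\xi_e$ or to $\xi_*$.
\end{enumerate}
Suppose that in case (b) the trajectory starts near the cap centred at $r_e$. Then its limit is $\xi_e$ if it leaves $Q_{\xi_\flat}$ with $y_{\mu_0}>0$, and $\xi_*$ otherwise. In both cases, the time spent outside the boxes is uniformly bounded.
\end{lemma}

\begin{proof}
By symmetry, we may start near the cap centred at $r_e$. We write $o(1)$ for quantities that tend to zero as $W$ shrinks to $Z_\xi$ and $\eps\to0$. Constants $C$ do not depend on $W$ or $\eps$.

After a fixed time, the reference trajectories from $Z_\xi$ are in the interior of $Q_{\zeta_0}$. Take this time as $\tau=0$. For our trajectory, $y_{\mu_0}(0)=o(1)$. Each mode listed in \eqref{eq:ystar} has $|y_\mu(0)|\ge1/C$, and makes an angle at most $\beta/8+o(1)$ with $y^*_\mu$.

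Assume that (a) fails, and put $\mu_\ell=t(\xi)$. We show by induction on $j$ that the trajectory leaves $Q_{\zeta_j}$ within $o(1)$ of $S_{\zeta_j}$, in a direction with $|\theta|_Z\ge3\beta/4$, and that this direction has target $\zeta_{j+1}$ if $j<\ell$. For $j=0$, this follows from (B2) and Lemma~\ref{lem:labels}.

Suppose that it holds for all indices less than $j$. Between boxes, the trajectory has then stayed within $o(1)$ of reference trajectories. It has spent a time at most $C$ outside the boxes, and it reaches $Q_{\zeta_j}$ with $y_{\zeta_j}=o(1)$. We follow it for as long as it stays in this box.

Let $\mu=\mu_j$. By Lemma~\ref{lem:labels}, the modes in $I_\xi$ above $\mu$ are stable at $\zeta_0,\dots,\zeta_j$. Hence (B4) gives
\begin{equation}\label{eq:upper}
|y_{>\mu}(\tau)|\le Ce^{-(\nu-\eps)\tau}.
\end{equation}
By \eqref{eq:f1} and \eqref{eq:g},
\begin{equation}\label{eq:mode}
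\dot y_\mu=\lambda(\tau)y_\mu+B(\tau)y_\mu+O\bigl(\eps|y||y_\mu|+\eps|y_{>\mu}|^2\bigr).
\end{equation}
Here $B$ is the skew-symmetric term from the default arcs, which is zero for a sign mode. The scalar $\lambda$ is at least $-\nu-1-\eps$. It is at least $-\nu-\eps$ for a dial, and at least $1-\eps$ in $Q_{\zeta_j}$.

We integrate \eqref{eq:mode} from $\tau_0=0$, except that if $\mu=\mu_0$ we let $\tau_0$ be the time of exit from $Q_{\zeta_0}$. In both cases $|y_\mu(\tau_0)|\ge1/C$. As long as
\begin{equation}\label{eq:lower}
|y_\mu(\tau)|\ge\tfrac12|y_\mu(\tau_0)|\,e^{-(\nu+1+\eps)\tau},
\end{equation}
the bound \eqref{eq:upper} gives $|y_{>\mu}|^2/|y_\mu|\le Ce^{-\tau}$. The error in \eqref{eq:mode}, divided by $|y_\mu|$, is then $O(\eps|y|+\eps e^{-\tau})$. By (B3), its integral is $O(\eps)$. Thus
\begin{equation}\label{eq:size}
|y_\mu(\tau)|=|y_\mu(\tau_0)|\exp\Bigl(\int_{\tau_0}^\tau\lambda+O(\eps)\Bigr),
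\end{equation}
so \eqref{eq:lower} never fails. It follows that $y_\mu$ never vanishes and that the trajectory leaves $Q_{\zeta_j}$. By (B2), it does so within $o(1)$ of $S_{\zeta_j}$. Up to an error $O(\eps)$, the direction of $y_\mu$ is changed only by $B$. There are now three cases.

If $j<a$, then $\mu$ is a sign mode and keeps its sign. The exit direction is a unit vector in $Y_{s(\zeta_j)}$, whose target is $\zeta_{j+1}$.

If $j\geq a$, then $\mu$ is a dial, and it has crossed the $a$ default arcs. The mode $\mu_0$ was active on $\lceil a/2\rceil$ of them, always with the same sign. The other sign mode was active, and positive, on the remaining ones. Up to $o(1)$, the dial has therefore been rotated by
\begin{equation}\label{eq:rot}
\exp\bigl(\lfloor a/2\rfloor\beta J_{a+1}\pm\lceil a/2\rceil\beta J_a\bigr),
\end{equation}
where $\pm$ is the sign of $y_{\mu_0}$ on leaving $Q_{\zeta_0}$. For $a\le j<\ell$, we have $y_{\zeta_j}=y_\mu$, and the exit direction is within $n\beta+\beta/4<\alpha/2$ of $r_{e_{j-a}}$. It lies well inside a cap with target $\zeta_{j+1}$.

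If $j=\ell$, we must also control the second unstable mode $s(\xi)$. Let $\tau_1$ be the time of entry into $Q_\xi$, which tends to infinity by (B2). The mode $s(\xi)$ is stable at $\zeta_0,\dots,\zeta_{\ell-1}$, so (B4) and \eqref{eq:size} give
\[
|y_{s(\xi)}(\tau_1)|\le Ce^{-(\nu+1-\eps)\tau_1},\qquad |y_{t(\xi)}(\tau_1)|\ge C^{-1}e^{-(\nu+\eps)\tau_1}.
\]
The passage through $Q_\xi$ therefore lasts at most $2\nu\tau_1$. During it, the ratio $|y_{s(\xi)}|/|y_{t(\xi)}|$ grows by a factor of at most $Ce^{4\eps\nu\tau_1}$. At the exit this ratio is at most $Ce^{-\tau_1/2}=o(1)$. By \eqref{eq:ystar} and \eqref{eq:rot}, the exit direction is within $\beta/4$ of
\[
\exp\bigl((-\alpha\pm\lceil a/2\rceil\beta)J_a\bigr)r_e .
\]
This vector makes the angle $\alpha\mp\lceil a/2\rceil\beta$ with $r_e$. So the exit direction has $|\theta|_Z\ge3\beta/4$. It lies inside the cap for the sign $+$, and outside all caps for the sign $-$. This completes the induction.

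Finally, the trajectory follows a reference trajectory into the box of $\xi_e$ or $\xi_*$. By Lemma~\ref{lem:labels}, it can never leave that box.
\end{proof}

\paragraph{Step 5 -- the remaining directions:}
So far we have no control over the directions at an intermediate distance from $Z_\xi$. We use the variable $c$ as a timer, to steer them to their targets after a delay.

\begin{lemma}\label{lem:steer}
There is a smooth equivariant field $f_0$, agreeing with $f_1$ on the boxes and near the reference trajectories, for which the trajectory of every $\theta\in S_\xi\setminus Z_\xi$ converges to $\eta(\theta)$.
\end{lemma}

\begin{proof}
For $f_1$ and $\theta$ near the cap centred at $r_e$, the coordinate $y_{\mu_0}$ in $Q_{\xi_\flat}$ is a positive multiple of $\delta(\theta)$. Apply Lemma~\ref{lem:return} to $f=f_1$. It gives $\delta_0\in(0,\beta/4)$ such that the $f_1$-trajectory of $\theta$ converges to $\eta(\theta)$ whenever $0<|\theta|_Z\le\delta_0$. The same is true for $|\theta|_Z\ge\beta/2$. Call all these directions \emph{good}. After time $\log3$, their trajectories never meet any of the shells
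\[
\Omega_\xi=\bigl\{|x-x_\xi|\le1,\quad1\le|y_\xi|\le3,\quad\delta_0/2\le\bigl|y_\xi/|y_\xi|\bigr|_Z\le2\beta/3\bigr\},
\]
because all their later exits from boxes have $|\theta|_Z\ge3\beta/4$. The reference trajectories do not meet the shells at all.

Let $\mathcal A=\{\delta_0\le|\theta|_Z\le\beta/2\}$. Choose smooth invariant functions $\phi_0,\phi_1:S_\xi\to[0,1]$ such that
\[
\phi_1=1\text{ on }\mathcal A,\qquad\phi_0=1\text{ on }\operatorname{supp}\phi_1,\qquad\operatorname{supp}\phi_0\subset\{\delta_0/2<|\theta|_Z<2\beta/3\}.
\]
The closure of $\operatorname{supp}\phi_0\setminus\mathcal A$ is a compact set of good directions. So there is $T_0>\log3$ such that their $f_1$-trajectories lie in $Q_{\eta(\theta)}$ at all times $\tau\ge T_0$.

Write $c=(c_0,c_1,c_2,c_3)$ with $c_3\in X$. Let $\chi_5\geq0$ be smooth, equal to $1$ near $0$, and zero on $[1,\infty)$. Let $\omega_1,\omega_2\ge0$ be bump functions supported in $(1,2)$ and $(2,3)$ respectively, each with integral $5e^{T_0}$. Let $H(c_0,c_1,c_2)\ge0$ be smooth, supported in $\{2\le c_0\le5,\ c_1\ge1,\ c_2\ge1\}$, and equal to $1$ on $\{3\le c_0=c_1\le4,\ c_2\ge3\}$. We obtain $f_0$ by adding three kinds of terms to $f_1$. In the first two, $\theta=y_\xi/|y_\xi|$ and we sum over $\xi$.
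\begin{enumerate}
\item[(1)] To the equation for $(c_0,c_1,c_3)$, add
\[
\chi_5(|x-x_\xi|)\,\chi_5(|c_2|)\,\omega_1(|y_\xi|)\,\phi_0(\theta)\,\bigl(1,\ \phi_1(\theta),\ \phi_1(\theta)x_{\eta(\theta)}\bigr).
\]
\item[(2)] To the equation for $c_2$, add $\chi_5(|x-x_\xi|)\,\omega_2(|y_\xi|)\,\phi_0(\theta)$.
\item[(3)] To the equation for $(x,y)$, add $K'H(c)\bigl((c_3/c_1,0)-(x,y)\bigr)$, where $K'$ is large.
\end{enumerate}
These terms are equivariant, and vanish on the boxes and near the reference trajectories.

Trajectories of directions outside $\operatorname{supp}\phi_0$ are unchanged. Let $\theta\in\operatorname{supp}\phi_0$ and $\eta=\eta(\theta)$. On its trajectory, $|y_\xi|=e^\tau$ for $\tau\le\log3$, and at $\tau=\log3$ we have
\begin{equation}\label{eq:clock}
c_0=c_2=5\phi_0(\theta)e^{T_0-\tau},\qquad c_1=\phi_1(\theta)c_0,\qquad c_3=c_1x_\eta .
\end{equation}
Term (3) has not yet acted. While the formulae for $c_0$ and $c_1$ remain valid, it cannot act before time $T_0$: either $c_1=0$, or $\phi_0(\theta)=1$ and $c_0>5$. While $c_3=c_1x_\eta$, it points towards $(x_\eta,0)$. Consider the set
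\[
O=\{z\in P_\xi:|x-x_\eta|^2+|y|^2\le1\}.
\]
It meets no shell, since $y_\eta=0$ on $P_\xi$. On $O$, both $f_1$ and term (3) decrease the distance from $(x,y)$ to $(x_\eta,0)$. So a trajectory that reaches $O$ with $c_3=c_1x_\eta$ stays there and converges to $\eta$.

If $\theta\notin\mathcal A$, then $(x,y)$ follows the flow of $f_1$ until time $T_0$ and meets no further shell. At time $T_0$ the trajectory is in $O$, as required.

If $\theta\in\mathcal A$, the trajectory may meet further shells. However, term (2) can only increase $c_2$. Thus $c_2\ge5e^{T_0-\tau}$, and term (1) is switched off until time $T_0+\log5$. Until then, the formulae for $c_0,c_1,c_3$ in \eqref{eq:clock} remain valid. Hence $H=1$ for $T_0+\log\frac54\le\tau\le T_0+\log\frac53$. Since $f_1$ grows at most linearly, a sufficiently large $K'$ brings the trajectory into $O$ during this interval, uniformly in $\theta\in\mathcal A$.
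\end{proof}

\paragraph{Step 6 -- completeness:}
From now on, $f_0$ is the field of Lemma~\ref{lem:steer}. For $f$ near $f_0$, put
\[
\Sigma(f)=\bigcup_{\xi\in N}W^u(\xi).
\]

\begin{lemma}\label{lem:leave}
There are $T>0$ and balls $B_\xi\subset Q_\xi$ centred at the nodes of $f_0$ such that the following holds for small $\eps$. Every forward trajectory of $f$ starting in $B_\xi\cap P_\xi$ spends a time at most $T$ outside the boxes. If it leaves $Q_\xi$, then it converges to the head of a link from $\xi$.
\end{lemma}

\begin{proof}
By (B2), such a trajectory can leave $Q_\xi$ only close to $S_\xi$. If it does so in $W$, apply Lemma~\ref{lem:return}, taking $W$ open. Otherwise it leaves close to the compact set $S_\xi\setminus W$. The $f_0$-trajectories from this set reach the interior of $Q_{\eta(\theta)}$ in bounded time, so nearby $f$-trajectories do too. By Lemma~\ref{lem:labels}, those in $P_\xi$ stay there.
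\end{proof}

In particular, $\Sigma(f)$ consists of the nodes and of connections along links. We shall also use the following consequence of (B1).
\begin{enumerate}
\item[(B5)] A bounded backward trajectory that spends a finite time outside the boxes eventually stays in one box, and so lies in $\Sigma(f)$.
\end{enumerate}

The set $\Sigma_0=\Sigma(f_0)$ is compact. Indeed, each of its trajectories spends a time at most $T$ outside the boxes, so it is bounded. The boxes are closed, so by Fatou's lemma the same bound on the time holds for the backward trajectory of any point of $\overline{\Sigma_0}$. By (B5), that point lies in $\Sigma_0$.

\paragraph{Step 7 -- asymptotic stability:}

\begin{lemma}\label{lem:back}
There is a compact neighbourhood $U$ of $\Sigma_0$ such that, for small $\eps$, every point whose backward $f$-trajectory stays in $U$ belongs to $\Sigma(f)$.
\end{lemma}

\begin{proof}
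For a downward closed set $I$ of modes, put
\[
\Pi_I(z)=\prod_{\mu\in I}|y_{\ge\mu}|.
\]
By (B4), the logarithmic derivative of $\Pi_I$ is bounded above. Suppose that $I\not\subset I_\eta$. In $Q_\eta$, only the factors with $\mu\in I_\eta$ can grow, and there are at most $n+3$ of them. At least one other factor is present, and it decays at rate at least $\nu-\eps$. So in $Q_\eta$ the logarithmic derivative is at most
\[
(n+3)(1+\eps)-\nu+\eps\le-1 .
\]

Every point of $\Sigma_0\cap P(I)$ converges to some node $\eta$. If $I\subset I_\eta$, its trajectory enters the interior of $B_\eta$. If not, its trajectory stays in the interior of $Q_\eta$ for as long as we wish. Both facts persist, over a finite time, for nearby points and nearby fields. Since $\Sigma_0$ is compact and there are finitely many sets $I$, we can choose $U$, $\eps$ and $T_1$ such that every $f$-trajectory starting in $U\cap P(I)$ satisfies one of the following.
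\begin{enumerate}
\item[(a)] Within time $T_1$, it enters a ball $B_\eta$ with $I\subset I_\eta$.
\item[(b)] At some time in $[1,T_1]$, the value of $\Pi_I$ is at most half of its initial value.
\end{enumerate}

Now let $z(\tau)\in U$ for all $\tau\le0$. The set $I=\{\mu:y_{\ge\mu}\ne0\}$ is downward closed and constant along the trajectory. The trajectory lies in $P(I)$, and $\Pi_I>0$ on it.

Suppose that it meets no ball $B_\eta$ with $I\subset I_\eta$ before some time $\tau_0\le 0$. Then (b) can be applied repeatedly, starting arbitrarily far in the past. As $\Pi_I$ is bounded on $U$, it takes arbitrarily small values at times in $[\tau_0-T_1,\tau_0]$. This contradicts $\Pi_I>0$.

So the trajectory meets such balls at arbitrarily negative times. For each of them $P(I)\subset P_\eta$, and Lemma~\ref{lem:leave} applies. Hence the total time spent outside the boxes is at most $T$, and (B5) finishes the proof.
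\end{proof}

Apply Lemma~\ref{lem:back} to $f_0$. Every point of $\partial U$ leaves $U$ in backward time, and by compactness it does so within some fixed time $T_2$. This remains true for all $f$ near $f_0$. For such $f$, the compact set
\[
U'=\{z:\varphi_\tau(z)\in U\text{ for }-T_2\le\tau\le0\}
\]
is disjoint from $\partial U$. It is forward invariant, since the first point at which a trajectory from $U'$ met $\partial U$ would belong to $U'$. The set $\mathcal K=\bigcap_{\tau\ge0}\varphi_\tau(U')$ consists of the points whose backward trajectories stay in $U$. It is compact and invariant and lies in the interior of $U'$, so it is asymptotically stable.

Lemma~\ref{lem:back} gives $\mathcal K\subset\Sigma(f)$. Conversely, $\mathcal K$ contains the nodes. Since $U'$ is a forward invariant neighbourhood of them, $\mathcal K$ contains their unstable manifolds. Thus $\Sigma(f)=\mathcal K$ is compact and asymptotically stable.

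\paragraph{Step 8 -- conclusion:}
Let $f$ be near $f_0$ and put $\Sigma=\Sigma(f)$. The nodes $\xi_e$ and $\xi_*$ are sinks in $P_\xi\supset W^u(\xi)$, so the connections from $\xi$ to each of them form an open subset of $W^u(\xi)$. These sets are non-empty, because the corresponding reference trajectories persist. The edge links form a transitive digraph on $N$, so $\Sigma$ is indecomposable. The $\Gamma$-orbits of nodes are the sets $\{w\}\times\Z_k$. Every connection follows a link, every link lies over an edge of $G$, and every edge has an edge link. This proves (i), and (ii) follows from Steps 6 and 7.

The only other connections from $\xi$ go to $\xi_\flat$, and they are those in case (a) of Lemma~\ref{lem:return}. In $P_\xi$, the local stable manifold of $\xi_\flat$ is a hypersurface that is $C^1$-close to $\{y_{\mu_0}=0\}$. For $f_0$ and $\theta$ near $Z_\xi$, the value of $y_{\mu_0}$ on arrival in $Q_{\xi_\flat}$ is a positive constant times $\delta(\theta)$, and $0$ is a regular value of $\delta$. So the intersection with $W^u(\xi)$ is transverse in $P_\xi$, for $f_0$ and hence for nearby $f$. These connections therefore form a four-dimensional submanifold of $W^u(\xi)$. Removing them gives a network $\Sigma^*$ as in (iii).

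Finally, $f_0$ can be approximated in $C^2$ on a ball by polynomial fields, and averaging over $\Gamma$ makes these equivariant. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Examples}\label{sec:ex}

\subsection{The Kirk--Silber graph}

The graph of \cite{KS94} consists of the cycles $1\to2\to3\to1$ and $1\to2\to4\to1$. Its known completions use an extra equilibrium between nodes $3$ and $4$ \cite{ACL20}, or an extra edge joining them \cite{CL25}.

In our construction, take $o=1$ and $p(2)=3$, with $M=5$ and $k=53$. The node $\xi=(2,0)$ has open sets of connections to $(3,5)$, $(4,5)$ and $(3,1)$. They are separated by connections to $\xi_\flat=(3,-6)$, which is another copy of node $3$. Trajectories near these separating connections follow the return path
\[
(3,-6)\to(1,-5)\to(2,0),
\]
and then go on to one of the three successors. Those that end at a copy of node $4$ pass arbitrarily close to a copy of node $3$, although the graph has no edge between $3$ and $4$.

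\subsection{One equilibrium for each vertex}

If robustness is not required, the identification of symmetric copies can be dispensed with.

\begin{corollary}\label{cor:strict}
Every transitive digraph $G$ on $n\ge2$ vertices without 1-cycles equals $G(\Sigma)$ for a clean, asymptotically stable heteroclinic network $\Sigma$ with exactly $n$ equilibria, of a smooth vector field on a Euclidean space.
\end{corollary}

\begin{proof}
Take a field and a network from Theorem~\ref{thm:main}. The subspace $\operatorname{Fix}(\Z_k)$ is closed and invariant and contains no node, so it is disjoint from the network. Since $k$ is prime, $\Z_k$ acts freely on its complement. The field descends to the quotient manifold, where the network has $n$ nodes and graph $G$, and is still clean and asymptotically stable. Embed this manifold in $\R^{2d+1}$, and extend the field near the network by linear contraction along the normal fibres.
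\end{proof}

For the Kirk--Silber graph, node $2$ is then a complete splitting node, in the sense of \cite{ACL20}, with a five-dimensional unstable manifold. So exclusiveness cannot be dropped from the remark following \cite[Lemma 2.7]{ACL20} that such nodes are incomplete.

\section{The Markov switching process}\label{sec:markov}

In \cite[Section 5]{ACL20}, small noise is modelled by choosing a random point of $W^u(\xi)$, with a density that is positive near $\xi$, and moving to the node to which this point converges. The process escapes if the point is not in the network.

On the networks of Theorem~\ref{thm:main}, escape is impossible. The return links have probability zero. Every other link has positive probability, since its connections form a non-empty, open, flow-invariant subset of $W^u(\xi)$. Modulo symmetry, the transitions that occur with positive probability are therefore exactly the edges of $G$.

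\section{Discussion}\label{sec:disc}

Transitivity is necessary for a digraph to be the graph of a heteroclinic network. Theorem~\ref{thm:main} shows that it remains sufficient when the network is required to be robust, clean and asymptotically stable, with all edges carried by connections of full dimension. The restrictions found in \cite{CL25,PCL20} thus belong to the particular realization method and not to the graph. By Proposition~\ref{prop:no}, the distinction between $\Sigma$ and $\Sigma^*$ cannot be removed in general.

The price is a large group and a phase space of dimension $O(n^3)$. We make no claim about the group $\Z_2^n$ acting on $\R^n$, which is the setting of \cite[Theorem 3.1]{ACL20}, and we do not know whether the dimension can be bounded independently of $G$. Also, the robust realization uses several symmetric copies of each node, while the realization in Corollary~\ref{cor:strict} is not robust. We leave open which graphs have a robust, clean, equivariant realization in which every node is fixed by the whole group.

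\begin{thebibliography}{99}

\bibitem{ACL20} P. Ashwin, S.B.S.D. Castro and A. Lohse. Almost complete and equable heteroclinic networks. \emph{J. Nonlinear Sci.} 30 (2020), 1--22. arXiv:1811.03350.

\bibitem{AP13} P. Ashwin and C. Postlethwaite. On designing heteroclinic networks from graphs. \emph{Physica D} 265 (2013), 26--39.

\bibitem{AP16} P. Ashwin and C. Postlethwaite. Designing heteroclinic and excitable networks in phase space using two populations of coupled cells. \emph{J. Nonlinear Sci.} 26 (2016), 345--364.

\bibitem{CL23} S.B.S.D. Castro and A. Lohse. Arbitrarily large heteroclinic networks in fixed low-dimensional state space. arXiv:2303.17922 (2023).

\bibitem{CL25} S.B.S.D. Castro and A. Lohse. Complete heteroclinic networks derived from graphs consisting of two cycles. arXiv:2501.05973 (2025).

\bibitem{Con78} C. Conley. \emph{Isolated Invariant Sets and the Morse Index}. CBMS Regional Conference Series 38, American Mathematical Society, 1978.

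\bibitem{Fie15} M.J. Field. Heteroclinic networks in homogeneous and heterogeneous identical cell systems. \emph{J. Nonlinear Sci.} 25 (2015), 779--813.

\bibitem{Fie17} M.J. Field. Patterns of desynchronization and resynchronization in heteroclinic networks. \emph{Nonlinearity} 30 (2017), 516--557.

\bibitem{GS26} L. Garrido-da-Silva and P. Soares. Heteroclinic networks in coupled cell systems. arXiv:2601.03370 (2026).

\bibitem{HS98} J. Hofbauer and K. Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.

\bibitem{KPR12} V. Kirk, C. Postlethwaite and A.M. Rucklidge. Resonance bifurcations of robust heteroclinic networks. \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012), 1360--1401.

\bibitem{KS94} V. Kirk and M. Silber. A competition between heteroclinic cycles. \emph{Nonlinearity} 7 (1994), 1605--1621.

\bibitem{Kru97} M. Krupa. Robust heteroclinic cycles. \emph{J. Nonlinear Sci.} 7 (1997), 129--176.

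\bibitem{PCL20} O. Podvigina, S.B.S.D. Castro and I.S. Labouriau. Asymptotic stability of robust heteroclinic networks. \emph{Nonlinearity} 33 (2020), 1757--1788. arXiv:1905.06419.

\end{thebibliography}

\end{document}
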